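# Cosmological particle production by classical turning points beyond the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative quadratic coupling stabilized by a dimension-six operator turns preheating into scattering by an inverted double well. Enomoto and Matsuda inferred from the width of the tachyonic band that particle production is then amplified. We determine the amplification for all momenta and couplings. The occupation number is exactly $4(1+D)D^{-2}\cos^2\Theta$, and we prove that $\log D$ and $\Theta$ differ from classical actions by no more than explicit absolute constants. No small parameter is needed, and turning points may merge. In the tachyonic band the differences follow from an iteration whose error falls as $4^{-l}$. We also obtain the number density at strong amplification, including its prefactor. For even interactions of any degree $2N$ with non-negative couplings, we prove the sharp ceiling $n_k\le\cot^2[\pi/(2N+2)]$.

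## I. Introduction

A field whose mass depends on a moving inflaton is driven out of its vacuum when the mass changes rapidly or becomes imaginary. This is the basis of preheating [1,2]. During one passage through the bottom of the inflaton potential, one may set $\phi=vt$ and neglect the expansion of the universe. Each mode of a scalar $\chi$ then obeys
$$\ddot\chi+\left[k^2+m_\chi^2(t)\right]\chi=0. \tag{1}$$
For $m_\chi^2=m_0^2+g_2^2\phi^2$ the occupation number is $n_k=e^{-2\pi\kappa}$, with $\kappa=(k^2+m_0^2)/(2g_2v)$. For $m_0=0$ the number density is $(g_2v)^{3/2}/8\pi^3$.

Enomoto and Matsuda [3] applied the exact WKB analysis to
$$m_\chi^2=m_0^2-g_2^2\phi^2+\frac{g_4^2}{M_*^2}\phi^4 . \tag{2}$$
They showed that the band of momenta with classical turning points can be wider than the range excited in ordinary preheating, and took this as their criterion for amplification. They did not compute the spectrum or the number density of this model.

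Negative couplings were considered earlier in Ref. [4]. Dufaux et al. [5] gave a WKB formula for successive tachyonic intervals with well separated turning points. Exact WKB formulations of particle production are developed in Refs. [6,7], where the connection matrices contain resummed periods that still have to be evaluated. Outside the semiclassical regime, Chung and Sudhir [8] found $n_k\to\cot^2[\pi/(2N+2)]$ for a pure power $t^{2N}$ as $k\to0$. Chung, Sudhir and Zhang [9] recently computed the first correction in $k^2$. These results do not control the spectrum of Eq. (2) uniformly. This matters because, at strong amplification, most particles turn out to be produced where two turning points merge.

Our tools come from the theory of Stokes multipliers. The functional relations of Sec. II A are due to Sibuya [10] and Voros [11]; see also Ref. [12]. The pair of integral equations in Sec. III B is the double-well system of Ito, Mariño and Shu [13]. We derive it in full, because our estimates depend on the absence of certain complex zeros. To our knowledge, the uniform bounds on particle production, the ceiling and the number density obtained below are new.

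### A. Preheating as scattering by the inverted double-well potential

With $a_4=(g_4v^2/M_*)^{1/3}$ and $z=a_4t$, Eq. (1) becomes
$$\chi''+\omega^2\chi=0,\qquad \omega^2=z^4-\lambda z^2+E, \tag{3}$$
where $E=(k^2+m_0^2)/a_4^2\ge0$ and $\lambda=g_2^2v^2/a_4^4$. We also allow $\lambda<0$, which is the ordinary sign of the quadratic coupling. For $\lambda\geq0$ we write
$$\Lambda\equiv\lambda^{3/2}=\frac{g_2^3M_*^2}{g_4^2v}. \tag{4}$$
The parameters fall into three regions.

- **I:** $\lambda\ge0$, $E\le\lambda^2/4$. This is the tachyonic band, with real turning points $\pm z_1,\pm z_2$, where $0\le z_1\le z_2$.
- **II:** $E>\lambda^2/4$, with either sign of $\lambda$.
- **III:** $\lambda<0$, $E\le\lambda^2/4$.

Put $V(x)=x^4+\lambda x^2+E$. In regions I and II the classical actions are
$$S=-\int_{-\infty}^{\infty}\!\Big(\sqrt V-x^2-\frac\lambda2\Big)dx,\qquad \Phi=\int_0^\infty\!\Big(\mathrm{Re}\,\omega-z^2+\frac\lambda2\Big)dz, \tag{5}$$
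with $\mathrm{Re}\,\omega\geq0$. In region II, $S<0$. In region I, rotating the first contour by $\pi/2$ and separating real and imaginary parts gives
$$S=2\int_{z_1}^{z_2}|\omega|\,dz,\qquad \frac\Phi2=\int_0^{z_1}\omega\,dz=\lim_{R\to\infty}\Big[\int_{z_2}^R\omega\,dz-\vartheta(R)\Big], \tag{6}$$
where $\vartheta(z)=z^3/3-\lambda z/2$. So $S$ is the action of the two barriers, and $\Phi$ is the phase accumulated between them. A tilde will denote the replacement $\lambda\to-\lambda$.

We ask two questions.

1. How large can $n_k$ be without classical turning points?
2. When they are present, what are the spectrum and the number density?

The answer, derived in Sec. III, is as follows. In regions I and II,
$$\boxed{\,n_k=4\,\frac{1+D}{D^2}\cos^2\Theta,\qquad D=e^{-S+\delta},\qquad \Theta=\Phi+\epsilon\,} \tag{7}$$
holds exactly, with these bounds at every value of the parameters:

| Region | Amplitude | Phase |
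|---|---|---|
| I | $0\le\delta\le\log2$ | $0\le\epsilon<1/3$ |
| II, $\lambda\ge0$ | $0\le\delta\le\log2$ | $\lvert\epsilon\rvert\le\pi/4$ |
| II, $\lambda<0$ | $0\le\delta\le\log3$ | $\lvert\epsilon\rvert\le\pi/4$ |

In region III,
$$e^{-2\tilde\Phi}\le n_k\le3\,e^{-2\tilde\Phi}. \tag{8}$$
The number density at large $\Lambda$ is given by Eq. (37).

## II. Exact connection formulae for preheating

We work with actual solutions throughout, so no assumption of Borel summability is needed.

### A. Connection formulae by Stokes multipliers

Setting $x=iz$ turns Eq. (3) into $y''=V(x)y$. By Sibuya's theorem [10], this equation has a unique solution $\psi(x;E,\lambda)$, entire in all three arguments, such that
$$\psi=\frac{e^{-x^3/3-\lambda x/2}}{\sqrt2\,x}\left[1+O(x^{-1})\right] \tag{9}$$
in closed subsectors of $|\arg x|<\pi/2$, locally uniformly in $E$ and $\lambda$. With $q=e^{i\pi/3}$, the functions
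$$y_j(x)=q^{j/2}\,\psi(q^{-j}x;\,q^{2j}E,\,q^{-2j}\lambda)$$
solve the same equation. They satisfy $y_{j+6}=-y_j$ and
$$y_j\simeq\frac{i^j}{\sqrt2\,x}\,e^{-(-1)^j(x^3/3+\lambda x/2)},\qquad \Big|\arg x-\frac{j\pi}3\Big|<\frac\pi2 . \tag{10}$$

Write $\langle j,l\rangle=-i(y_jy_l'-y_j'y_l)$. Equation (10) gives $\langle j,j+1\rangle=1$. Hence
$$y_{j-1}+y_{j+1}=c_jy_j,\qquad c_j=\langle j-1,j+1\rangle=c_{j+3}.$$
Let $d_j=\langle j,j+3\rangle$. Applying the recursion to $\langle j,j+3\rangle$ and to $\langle j,j+4\rangle=c_{j-1}$ gives
$$d_j=c_{j+1}c_{j-1}-1,\qquad c_jd_j=c_{j+1}+c_{j-1}. \tag{11}$$

By Eq. (10), $y_{-1}(iz)$ is the normalized positive-frequency mode at $z\to-\infty$. At $z\to+\infty$, the normalized modes of positive and negative frequency are $y_1(iz)$ and $y_2(iz)$. The recursion gives the Bogoliubov transformation
$$y_{-1}=d_{-1}\,y_1-c_0\,y_2,\qquad n_k=|c_0|^2. \tag{12}$$

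Now fix real $E$ and $\lambda$. Let $C(\sigma)$ and $D(\sigma)$ be the values of $c_0$ and $d_0$ at the scaled parameters $(\sigma^2E,\sigma\lambda)$. These are entire functions, real for real $\sigma$. With $\Omega=e^{2\pi i/3}$, we have $c_j=C(\Omega^{-j})$ and $d_j=D(\Omega^{-j})$. Equation (11) therefore implies
$$C(\Omega\sigma)\,C(\Omega^{-1}\sigma)=1+D(\sigma), \tag{13}$$
$$D(\Omega\sigma)\,D(\Omega^{-1}\sigma)=1+C(\sigma)^2, \tag{14}$$
$$C(\sigma)D(\sigma)=C(\Omega\sigma)+C(\Omega^{-1}\sigma). \tag{15}$$
At $\sigma=0$, evaluating the recursion at $x=0$ gives $C(0)=q^{1/2}+q^{-1/2}=\sqrt3$, and so $D(0)=2$.

Since $y_3(x)=i\psi(-x)$, we have $d_0=-2\psi(0)\psi'(0)$. This is the spectral determinant of the stable oscillator $-\partial_x^2+V$. In regions I and II we have $V\ge0$, so $\psi$ is positive and decreasing, and $D\equiv D(1)>0$. By Eq. (13) we may write
$$C(\Omega)=\sqrt{1+D}\;e^{i\Theta},$$
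where $\Theta$ is continued along $0\le\sigma\le1$ from the value zero. Equation (15) gives $c_0=2\sqrt{1+D}\,\cos\Theta/D$, which is the first formula in Eq. (7). The other two formulae there define $\delta$ and $\epsilon$.

We also need a growth bound. Put $R=1+|E|^{1/4}+|\lambda|^{1/2}$, with complex parameters allowed. On $x\ge3R$ the Liouville–Green approximation holds uniformly, and it bounds $\psi(3R)$ and $\psi'(3R)$ by $e^{cR^3}$. Here and below $c$ denotes an unspecified constant. Gronwall's inequality carries this bound to $x=0$, where all the Wronskians can be evaluated. Thus
$$\log|c_j|,\ \log|d_j|\le cR^3,\qquad \log|C(\sigma)|,\ \log|D(\sigma)|\le c\,(1+|\sigma|^{3/2}). \tag{16}$$

### B. Zeros of the connection coefficients

Zeros of $c_0$ are reflectionless modes, whose relation to PT-symmetric spectra is known [14–16]. The following argument adapts the Fourier transformation of Buslaev and Grecchi [14].

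Suppose that $c_0=0$ for some complex $E$ and $\lambda$. Then $y_1=-y_{-1}$, so Eq. (10) for $y_1$ holds throughout $|\arg x|<5\pi/6$. Define
$$F(z)=\sqrt2\,e^{i\vartheta(z)}y_1(iz),\qquad G=zF-1 .$$
Both functions are entire, and both are $O(1/z)$ in a sector containing the closed lower half-plane. By the Paley–Wiener theorem they are superpositions of $e^{-ipz}$ with $p>0$. So $i\partial_z$ is a positive operator on them.

Equation (3) reads
$$(E-\lambda^2/4)\,F=-F''+2izG'-i\lambda F'.$$
Multiply by $\bar F$ and integrate over real $z$, using $z\bar F=\bar G+1$ and $\int G'dz=0$. The result is
$$E-\frac{\lambda^2}4=p_2-\lambda p_1, \tag{17}$$
where
$$p_1=\frac{i\int\bar FF'}{\int|F|^2}>0,\qquad p_2=\frac{\int|F'|^2+2i\int\bar GG'}{\int|F|^2}>0 .$$

Return to real $E$ and $\lambda$. Any zero of $C(\sigma)$ obeys $\sigma^2(E-\lambda^2/4)=p_2-\sigma\lambda p_1$, and this has three consequences.

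**(Z1)** In region I with $\lambda>0$, every zero has $\mathrm{Re}\,\sigma>0$. To see this, divide by $\sigma$ and take the real part.

**(Z2)** In region II every zero is real, since the quadratic equation for $\sigma$ has positive discriminant.

**(Z3)** For $\lambda\ge0$, $\Theta$ is strictly increasing in $E$. Indeed, consider $C(\Omega)$ as a function of complex $E$. Its zeros $E_j$ have $\mathrm{Im}\,E_j=\frac{\sqrt3}2(p_2+\lambda p_1)>0$, and its order is at most $3/4$ by Eq. (16). Hadamard's product gives $\partial_E\Theta=\sum_j\mathrm{Im}\,E_j/|E-E_j|^2>0$.

Now put $\sigma=\eta^{2/3}$. The rescaling $x\to\sigma^{1/2}x$ turns the equation into $y''=\eta^2Vy$, so $\eta$ plays the role of $\hbar^{-1}$. This gives a fourth statement.

**(Z4)** If $V>0$ on the real axis, then $D(\eta^{2/3})\ne0$ for $\mathrm{Re}\,\eta>0$. At a zero, the decaying solution would have $y(0)y'(0)=0$. Then $\int_0^\infty(|y'|^2+\eta^2V|y|^2)\,dx=0$, which is impossible.

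### C. From the semiclassical limit to finite $\eta$

For $\eta>0$, let $n(\eta)$, $\Theta(\eta)$, $\delta(\eta)$ and $\epsilon(\eta)$ denote the corresponding quantities at $(\eta^{4/3}E,\eta^{2/3}\lambda)$. The actions scale to $\eta S$ and $\eta\Phi$. The physical point is $\eta=1$.

We use the Liouville–Green theorem in the following form [17, Ch. 6]. Take a path from infinity that avoids the turning points and along which $\mathrm{Re}\int\sqrt V dx$ is monotone. Then the recessive solution and its derivative equal their leading WKB forms, with relative error $O(1/\eta)$ uniformly on the path. Three limits follow as $\eta\to+\infty$.

**(L1)** If $V>0$ on the real axis, then $\delta(\eta)\to0$. Apply the theorem to $\psi$ on $x\ge0$.

**(L2)** In the interior of region I, $\log|C(-\eta^{2/3})|+\eta\Phi\to0$. This is the usual over-barrier reflection formula [18]. A suitable path is the right branch of the hyperbola $\mathrm{Re}\,x^2=\lambda/2$. It joins the sectors in which $y_{-1}$ and $y_1$ decay, and along it $\tilde V<0$ and $\mathrm{Im}\,x$ is monotone. It crosses the real axis between $z_1$ and $z_2$, where each solution carries the factor $e^{-\eta\Phi/2}$ by Eq. (6).

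**(L3)** In region II, $\epsilon(\eta)\to0$. Here a possible multiple of $2\pi$ has to be excluded.

To do so, put $f(z)=-iy_2(iz)$, which has no real zeros because its Wronskian with $\bar f$ is nonzero. Let $\varphi(z)$ be its continuous phase, normalized by $\varphi-\vartheta\to0$ at $+\infty$. Let $w=f'(0)/f(0)$ and $\mu=-\psi'(0)/\psi(0)$, so that $\mathrm{Im}\,w>0$ and $\mu>0$. Evaluating the Wronskian at the origin gives $c_1=\psi(0)f(0)(\mu-iw)$. Hence
$$\Theta=-\varphi(0)-\mathrm{Arg}(\mu-iw) \tag{18}$$
modulo $2\pi$, and both sides are continuous in the parameters.

At $E=\lambda=0$ we have $f\propto\sqrt z\,H^{(1)}_{1/6}(z^3/3)$. The Hankel phase runs from $-\pi/2$ to $z^3/3-\pi/3$, so $\varphi(0)=-\pi/6$. Also $w=\mu e^{5\pi i/6}$, so the right side of Eq. (18) vanishes. Equation (18) therefore holds exactly. On $z\ge0$ the Liouville–Green theorem gives $\varphi(0)+\eta\Phi\to0$ and $w/\mu\to i$, which proves (L3).

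To pass to finite $\eta$, define
$$\mathcal K[F](\eta)=\frac1\pi\int_0^\infty\frac{\eta\,F(s)}{\eta^2+s^2}\,ds . \tag{19}$$
For $\eta>0$ this operator preserves positivity, maps non-increasing functions to non-increasing functions, and has $\mathcal K[1]=1/2$. We use the following form of the Poisson formula.

**(P)** Let $u$ be harmonic for $\mathrm{Re}\,\eta>0$, with $u(\bar\eta)=u(\eta)$ and $u\le c(1+|\eta|)$. Suppose that $u$ is bounded on bounded sets and on the positive real axis. Suppose also that it has boundary values $b(s)$ at $\eta=is$, apart from isolated points, and that $b$ is bounded above. Then $u=2\mathcal K[b]$ for $\eta>0$.

Indeed, the Phragmén–Lindelöf principle in each quadrant shows that $u$ has an upper bound $M$. The non-negative harmonic function $M-u$ then has a Herglotz representation. Local boundedness excludes a singular part of the measure, and boundedness on the real axis excludes a term linear in $\mathrm{Re}\,\eta$.

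The boundary $\eta=\pm is$ corresponds to $\sigma=-\Omega^{\mp1}s^{2/3}$. There Eqs. (13) and (14) give
$$|D(\sigma)|^2=1+\tilde n(s),\qquad |C(-\sigma)|^2=1+D(s^{2/3}). \tag{20}$$
The two signs of the quadratic coupling thus supply each other's boundary values.

## III. Exact WKB for higher dimensional interaction

### A. Quantum scattering for non-negative couplings

We first consider an interaction of arbitrary degree,
$$\omega^2=\sum_{j=0}^Nb_jz^{2j},\qquad b_j\ge0,\quad b_N>0 .$$
Let $f\simeq(2\omega)^{-1/2}e^{i\int^z\omega}$ at $z\to+\infty$, and put $w=f'(0)/f(0)$ as before. The incoming vacuum mode is $f(-z)$. Matching $f(-z)=\alpha\bar f+\beta f$ and its derivative at $z=0$ gives
$$n_k=|\beta|^2=\Big(\frac{\mathrm{Re}\,w}{\mathrm{Im}\,w}\Big)^2=\cot^2(\arg w).$$

Let $\theta=\pi/(2N+2)$. The function $u(r)=f(re^{i\theta})$ decays as $r\to\infty$ and satisfies $u''=-e^{2i\theta}\omega^2u$. Multiplying by $\bar u$ and integrating, which is Hille's Green transform [19], we find
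$$w\,|u(0)|^2=e^{i(\pi-\theta)}\int_0^\infty|u'|^2dr+\sum_{j=0}^Nb_j\,e^{i(2j+1)\theta}\int_0^\infty r^{2j}|u|^2dr . \tag{21}$$
Every term has its argument in $[\theta,\pi-\theta]$, and therefore so does $w$. The first term and the term $j=N$ have argument $\pi-\theta$, while the others have smaller arguments. Hence
$$\boxed{\,n_k\le\cot^2\frac{\pi}{2N+2}\,} \tag{22}$$
with equality if and only if $b_0=\dots=b_{N-1}=0$.

The value found in Ref. [8] is thus the maximum over all momenta and all non-negative couplings of this form. In Eq. (3), we have $n_k\le3$ whenever $\lambda\le0$.

### B. Classical scattering for the inverted double-well potential

**The amplitude.** Let $\lambda\ge0$ and $E>0$, and apply (P) to
$$u=\log|D(\eta^{2/3})|+S\,\mathrm{Re}\,\eta .$$
By (Z4) and Eq. (20), $D$ has no zeros in the closed half-plane. The growth condition is Eq. (16), and (L1) gives boundedness on the real axis. The boundary values are $\frac12\log(1+\tilde n)$, and $\tilde n\le3$ by Eq. (22). Therefore
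$$\delta=\mathcal K[\log(1+\tilde n)],\qquad 0\le\delta\le\log2 . \tag{23}$$
This extends to $E=0$ by continuity. Both constants are optimal, since $\delta=\log2$ at $E=\lambda=0$ and $\delta\to0$ in the semiclassical limit. Inserting Eq. (23) into Eq. (7) gives
$$n_k\le4\,(e^{2S}+e^{S})\qquad(\lambda\ge0,\ E\ge0). \tag{24}$$

**The tachyonic band.** In the interior of region I, apply (P) to
$$u=\log|C(-\eta^{2/3})|+\Phi\,\mathrm{Re}\,\eta ,$$
using (Z1) and (L2). The boundary values are $L/2$, where $L(s)=\log[1+D(s^{2/3})]$. Since $S\ge0$, Eq. (23) gives $0\le L\le\log3$.

The function $C(-\eta^{2/3})$ is positive for $\eta>0$, because it starts at $\sqrt3$ and has no zeros. Writing it as $e^{-\eta\Phi+\gamma(\eta)}$, we obtain the closed system
$$\gamma=\mathcal K\big[\log(1+e^{\delta(s)-sS})\big],\qquad \delta=\mathcal K\big[\log(1+e^{2\gamma(s)-2s\Phi})\big]. \tag{25}$$
By dominated convergence it also holds on the boundary of region I. The first equation gives $0\le\gamma\le\frac12\log3$. Since $\tilde n=e^{-2\Phi+2\gamma}$, this proves Eq. (8).

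The system is solved by iteration, as in general existence proofs for such equations [20]. Start from $\delta_0=0$. Compute $\gamma_l$ from $\delta_l$ with the first equation, and $\delta_{l+1}$ from $\gamma_l$ with the second. Both maps are order preserving, and they preserve the ranges $0\le\delta\le\log2$ and $0\le\gamma\le\frac12\log3$. On these ranges their Lipschitz constants in the supremum norm are at most $\frac12\cdot\frac23$ and $\frac12\cdot\frac32$. The product is $1/4$, so
$$0\le\delta-\delta_l\le4^{-l}\log2 \tag{26}$$
uniformly over the closed tachyonic band. Each iterate is non-increasing in $\eta$, and hence so are $\delta$ and $L$.

**The phase.** The identity $\log C(-\eta^{2/3})=-\eta\Phi+\mathcal K[L](\eta)$ extends analytically to $\mathrm{Re}\,\eta>0$. As $\eta\to-i$, its left side tends to $\log C(\Omega)$. The imaginary part gives
$$\epsilon=\frac1\pi\,\mathrm{P}\!\!\int_0^\infty\frac{L(s)}{1-s^2}\,ds=\frac1{2\pi}\int_0^\infty\frac{L(e^{-\tau})-L(e^{\tau})}{\sinh\tau}\,d\tau\ \ge0 . \tag{27}$$

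For an upper bound, note that in logarithmic variables the kernel of $\mathcal K$ is $1/(2\pi\cosh\tau)$. The positive part of its derivative has integral $1/2\pi$. Since $0\le\log(1+\tilde n)\le\log4$, Eq. (23) gives $|s\delta'(s)|\le(\log2)/\pi$. With $X=sS$ and $D(s^{2/3})\le2e^{-X}$, we get
$$|sL'(s)|\le\frac{2}{e^X+2}\Big(X+\frac{\log2}{\pi}\Big)<0.47+0.15=0.62 . \tag{28}$$
The numerator in Eq. (27) is thus at most $\min(1.24\,\tau,\log3)$. Splitting the integral at $\tau=0.9$ gives
$$0\le\epsilon\le\frac{1.24\times0.9+\log3\,\log\coth0.45}{2\pi}<\frac13 . \tag{29}$$
This completes the first row of the table. The same kernel estimate applied to $\delta-\delta_l$ shows that the iteration also gives $\epsilon$ with error $O(4^{-l})$.

**Consequences.** At $E=0$ we have $\Phi=0$ and $S=2\Lambda/3$, and Eq. (25) gives $\delta\ge\frac12\log2$. Since $\cos^2(1/3)>0.89$, the zero mode satisfies, for every $\Lambda\geq0$,
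$$0.89\,\big(e^{4\Lambda/3}+2e^{2\Lambda/3}\big)\le n_k\big|_{E=0}\le2e^{4\Lambda/3}+2\sqrt2\,e^{2\Lambda/3}. \tag{30}$$
As $S$ decreases with $E$, Eq. (24) shows that no other mode exceeds $4(e^{4\Lambda/3}+e^{2\Lambda/3})$. The peak occupation number is therefore fixed, up to an absolute factor, at every coupling.

Not every tachyonic mode is amplified. By (Z3), $n_k$ vanishes exactly once for each $j=0,1,\dots$, at $\Theta=(j+\frac12)\pi$. At the edge of the band $\Phi=\sqrt2\Lambda/3$. So whenever $(j+\frac12)\pi\le\sqrt2\Lambda/3$, the $j$-th empty mode lies in the band, and its position obeys
$$(j+\tfrac12)\pi-\tfrac13<\Phi\le(j+\tfrac12)\pi .$$

### C. Scattering above the barriers

In region II with $\lambda\ge0$, Eq. (24) and $S<0$ give $n_k<8$. Together with Eq. (22), this answers the first question for Eq. (3): **a mode without classical turning points has $n_k<8$.**

The constant is optimal. Along $E=\lambda^2/4$ we have $S=0$. As $\lambda\to\infty$, Eq. (25) gives $\delta\to0$, while $\Theta$ passes through every multiple of $\pi$. So $n_k$ comes arbitrarily close to 8 on this line, and by continuity also just above it.

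For $\lambda<0$ in region II, the proof of Eq. (23) can now be repeated with $\tilde n<8$. It gives $0\le\delta\le\log3$.

It remains to bound the phase, for either sign of $\lambda$. By (Z2), $g(\sigma)=\arg C(\sigma)$ is harmonic in the upper half-plane, with $g(0)=0$. By Eq. (16), $C$ has $O(r^{3/2})$ zeros in $|\sigma|\le r$. Each Hadamard factor $(1-\xi)e^{\xi}$ has argument $O(\min(|\xi|,|\xi|^2))$. Summing over the zeros gives $|g|\le c(1+|\sigma|^{3/2})$.

Consider
$$u(\eta)=\Phi\,\mathrm{Re}\,\eta-\tfrac12\big[g(\Omega\eta^{2/3})+g(\Omega\bar\eta^{2/3})\big].$$
On the positive axis $u=-\epsilon(\eta)$, which is bounded by (L3). At $\eta=is$ the two values of $g$ are $\pi Z(s)$ and $-\tilde\Theta(s)$. Here $Z(s)$ counts, with multiplicity, the zeros of $C$ in $(-s^{2/3},0)$. These are the zeros of $\cos\tilde\Theta$ in $(0,s)$.

Write $\tilde\Theta=\pi M+\rho$, with $M$ an integer and $|\rho|\le\pi/2$. The integer $M$ changes only at a zero, and then by at most one. Hence $J=Z-M$ is a non-negative, non-decreasing integer function. The boundary values of $u$ are $(\rho-\pi J)/2\le\pi/4$, so (P) applies:
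$$\epsilon=\pi\mathcal K[J]-\mathcal K[\rho].$$
If $J$ ever reached 1, we would have $\liminf_{\eta\to\infty}\epsilon\ge\pi/2-\pi/4$, contradicting (L3). Therefore $J=0$, and
$$\epsilon=-\mathcal K[\rho],\qquad|\epsilon|\le\frac\pi4 . \tag{31}$$
This is an equation of the Destri–de Vega type [21]. It completes the proof of the table.

### D. Number density

Take $m_0=0$ and $\lambda>0$, so that $\kappa=k^2/(2g_2v)=E/(2\sqrt\lambda)$. The number density is
$$n_\chi=\frac{(2g_2v)^{3/2}}{4\pi^2}\int_0^\infty\sqrt\kappa\;n_k\,d\kappa . \tag{32}$$
At any $\Lambda$, the table bounds the integrand on both sides in terms of classical actions. We now evaluate the integral for $\Lambda\to\infty$, starting with $0\le\kappa\le2$.

Let $\mathbf K$ be the complete elliptic integral, with the parameter as its argument. Then
$$\partial_ES=-\frac{\mathbf K(1-z_1^2/z_2^2)}{z_2},\qquad\partial_E\Phi=\frac{\mathbf K(z_1^2/z_2^2)}{z_2}.$$
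Expanding in $z_1^2/z_2^2\simeq2\kappa/\Lambda$ and integrating from $E=0$ gives
$$S=\frac23\Lambda-\kappa\log\frac{8\Lambda}{\kappa}-\kappa+O\Big(\frac{\log\Lambda}\Lambda\Big),\qquad\Phi=\pi\kappa+O(\Lambda^{-1}). \tag{33}$$

Since $L\le2e^{-sS}$, Eq. (25) gives $\gamma(s)\le\min(1,2/(\pi sS))$. Dropping $\gamma$ from the second equation therefore changes $\delta(1)$ by at most $2\mathcal K[\gamma](1)=O(\log S/S)$. The remaining integral is Binet's,
$$\frac1\pi\int_0^\infty\frac{\log(1+e^{-2\pi\kappa s})}{1+s^2}\,ds=\kappa\log\kappa-\kappa+\log\frac{\sqrt{2\pi}}{\Gamma(\kappa+\frac12)} .$$
Its modulus of continuity is $O(h\log h^{-1})$, so replacing $\Phi$ by $\pi\kappa$ costs a further $O(\log\Lambda/\Lambda)$. Combining this with Eq. (33), we find
$$D=\frac{\sqrt{2\pi}\,(8\Lambda)^\kappa}{\Gamma(\kappa+\frac12)}\,e^{-2\Lambda/3}\Big[1+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big]. \tag{34}$$
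The leading behaviour of this determinant was obtained by Voros [22].

In Eq. (27), the range $\tau>\log2$ contributes at most $\frac4{3\pi}\int_0^{1/2}L\,ds=O(1/S)$. The range $\tau<\log2$ is exponentially small by the first inequality in Eq. (28). So $\Theta=\pi\kappa+O(1/\Lambda)$, and the reflection formula for $\Gamma$ gives
$$n_k=e^{4\Lambda/3}(8\Lambda)^{-2\kappa}\left[\frac{2\pi}{\Gamma(\frac12-\kappa)^2}+O\Big(\frac{\log\Lambda}\Lambda\Big)\right] \tag{35}$$
uniformly for $0\le\kappa\le2$.

The remaining modes are controlled by Eq. (24). For $2\le\kappa\le\Lambda/8$, monotonicity of $S$ gives $n_k=O(e^{4\Lambda/3}\Lambda^{-4})$. These modes contribute $O(e^{4\Lambda/3}\Lambda^{-5/2})$ to the integral in Eq. (32). Above the band, $n_k\le8e^S$, with $S(E,\lambda)=\Lambda S(E/\lambda^2,1)$ and $S(E,1)\sim-cE^{3/4}$ at large $E$. Those modes contribute at most a power of $\Lambda$. Hence
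$$n_\chi=\frac{(2g_2v)^{3/2}}{2\pi}\,e^{4\Lambda/3}\int_0^2\frac{\sqrt\kappa\,(8\Lambda)^{-2\kappa}}{\Gamma(\frac12-\kappa)^2}\,d\kappa\;\Big[1+O\Big(\frac{\log\Lambda}\Lambda\Big)\Big]. \tag{36}$$

Finally, $\Gamma(\frac12-\kappa)^{-2}=\pi^{-1}\exp[-2\kappa(\gamma_E+2\log2)+O(\kappa^2)]$, where $\gamma_E$ is Euler's constant. Watson's lemma then gives
$$\boxed{\,n_\chi=\frac{(g_2v)^{3/2}}{4\,(\pi\ell)^{3/2}}\exp\!\Big(\frac{4g_2^3M_*^2}{3g_4^2v}\Big)\big[1+O(\ell^{-2})\big],\qquad\ell=\log(32\Lambda)+\gamma_E\,} \tag{37}$$

This exceeds the yield of ordinary preheating at the same $g_2v$ by the factor $2(\pi/\ell)^{3/2}e^{4\Lambda/3}$. The particles have $\langle k^2\rangle\simeq3g_2v/(2\ell)$, whereas the band extends to $k_0^2=g_2v\Lambda/4$. The amplification therefore comes from the exponential growth of soft modes, which fill only a vanishing fraction of the band.

## IV. Conclusions and discussions

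We have bounded the spectrum of the model of Ref. [3] at every momentum and for both signs of the quadratic coupling. Without classical turning points the occupation number stays below 8, and with non-negative couplings it cannot exceed 3. With classical turning points it reaches order $e^{4\Lambda/3}$, and the number density is given by Eq. (37). In regions I and III the spectrum is fixed to any accuracy by a uniformly convergent iteration. In region II we have exact integral equations and bounds, but we have not proved that an iteration converges. The phase constants $1/3$ and $\pi/4$ are not claimed to be optimal.

All of these statements concern the linear equation (1) for a single passage. Because of the exponential in Eq. (37), back-reaction can be neglected only while $\Lambda$ is at most logarithmically large. The reference values used for the double well in Ref. [3] correspond to $\Lambda=10^5$, so there the growth must be stopped by nonlinear effects. The linear theory is useful at moderate $\Lambda$, which is where bounds without a small parameter are needed. Odd powers of $\phi$ and fermionic preheating require further work.

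## Appendix A: Comparison with the steepest descent and WKB methods

For $\lambda=0$, Eq. (5) gives
$$\Phi=-\frac S2=\frac{\Gamma(1/4)^2}{6\sqrt\pi}\,E^{3/4}.$$
The steepest descent result quoted in Ref. [3] is $n_k\simeq\frac{4\pi^2}9e^{-2\Phi}\cos^2\Phi$. At large $E$ it has the same exponent and phase as Eq. (7), whose prefactor tends to 4. At $E=0$ it gives $4\pi^2/9\simeq4.39$, which violates the ceiling (22). Equation (7) gives the exact value 3 there, since $D=2$ and $\Theta=0$.

For two tachyonic intervals, the WKB formula of Ref. [5] reads $n_k\simeq4e^{2S}\cos^2\Phi$. It follows from Eq. (7) by setting $\delta=\epsilon=0$ and taking $S\gg1$, which is justified when both $S$ and $\Phi$ are large. The number density, however, is dominated by $\kappa\sim1/\log\Lambda$. For these modes $\Phi\to0$, the inner turning points merge, and $\delta\to\frac12\log2$. Applied to this model, the WKB formula thus overestimates $n_\chi$ by a factor that tends to 2 as $\Lambda\to\infty$.
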